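\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dist}{dist}
\def\O{{\mathcal O}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bF}{{\mathbb F}}

\title[Hilbert irreducibility without inverting primes]{Hilbert irreducibility for integral points of del Pezzo surfaces without inverting primes}
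\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coccia proved that a simply connected complement of a reduced anticanonical divisor in a del Pezzo surface has a non-thin set of $S$-integral points, once both the number field and $S$ are enlarged. We show that no prime needs to be inverted. The conclusion holds for every faithfully flat integral model, it survives the removal of finitely many points, and the integral points outside any thin set are dense for the complex topology. For split surfaces of degree at most $6$ with a smooth divisor at infinity, we prove that Zariski density implies the Hilbert Property over the same ring of $S$-integers, whatever that ring is. Our method works in any dimension. It gives the potential Hilbert Property for complements of smooth anticanonical divisors in all Fano threefolds and fourfolds of large Picard number.
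\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}
Number fields are subfields of $\bC$, and varieties are quasi-projective and geometrically integral. The letter $S$ stands for a finite set of places of a number field $K$ containing the set $\infty$ of archimedean places. We write $\O_S$ for the ring of $S$-integers and $\O_{L,S}$ for its integral closure in a finite extension $L$. A \emph{model} of a $K$-variety $U$ is a separated $\O_S$-scheme $\U$ of finite type with generic fiber $U$. Some statements use the condition
\begin{equation}\tag{$*$}\label{star}
K \text{ has a complex place and } \#S\ge 2 .
\end{equation}

\subsection{Hilbert Property}
A \emph{cover} of a smooth variety $U$ is a finite surjective morphism $Y\to U$ with $Y$ normal and integral. A subset of $U(K)$ is \emph{thin} if there are finitely many covers of degree $>1$ such that each of its points, outside some proper closed subset, lifts to a $K$-point of one of them. It is \emph{strongly thin} if the covers can be taken ramified. The two notions agree when $U$ is simply connected. A model $\U$ has the \emph{Integral Hilbert Property} (IHP) if $\U(\O_S)$ is not thin, and the \emph{Weak IHP} if $\U(\O_S)$ is not strongly thin.

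\begin{problem}[Corvaja--Zannier \cite{CZ}]\label{problem}
Let $U$ be smooth and simply connected, and suppose that $\U(\O_S)$ is Zariski dense. Does the IHP hold, if necessary after enlarging $K$ and $S$?
\end{problem}

Let $X$ be a del Pezzo surface and $D$ a reduced effective anticanonical divisor with $X\setminus D$ simply connected. Building on \cite{Beu,HT,Coc19}, Coccia \cite[Theorem 1.6]{Coc} proved that $X\setminus D$ has the IHP \emph{potentially}, that is, after enlarging both $K$ and $S$. Our main result strengthens this theorem in all of its cases.

\begin{theorem}\label{main}
Let $X$ be a smooth projective geometrically rational surface over $K$, let $D$ be a reduced effective anticanonical divisor, and let $Z$ be a finite set of closed points. Suppose that
\begin{enumerate}[label=(\alph*)]
\item $X$ is a del Pezzo surface and $X\setminus D$ is simply connected, or
\item $D$ has at most nodes.
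\end{enumerate}
Let $\U$ be any faithfully flat $\O_S$-model of $U=X\setminus(D\cup Z)$. Then there is a finite extension $L/K$ such that, for every strongly thin set $A\subset U(L)$, the set $\U(\O_{L,S})\setminus A$ is dense in $X(\bC)$ for the complex topology. In particular, in case (a), $\U(\O_{L,S})$ is not thin.
\end{theorem}

Already in case (a) this adds three things. First, no prime is inverted, so for $S=\infty$ the points are defined over the full ring of integers of $L$. The only requirement on a flat model is that it has no empty fiber, which is clearly necessary. Second, the points avoid $Z$ modulo every prime outside $S$. This solves, for these surfaces, the logarithmic version of the puncturing problem of Hassett and Tschinkel \cite{HT}; see \cite{MZ} and \cite{Lug2} for other varieties. Third, the density is topological.

The proof in \cite{Coc} starts from the integral points of a few affine lines in $X\setminus D$. In our setting these lines may meet $Z$, and they may have no integral point over any extension.

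\subsection{Non-potential results}
In general, some enlargement is needed in Problem \ref{problem} (see \cite{CZ26}). For split del Pezzo surfaces of degree at most $6$ we can dispense with it.

\begin{theorem}\label{exact}
Let $X$ be the blow-up of $\bP^2_K$ at $k$ rational points in general position, with $3\le k\le 8$. Let $D$ be a reduced effective anticanonical divisor, $Z$ a finite set of closed points, and $\U$ any $\O_S$-model of $X\setminus(D\cup Z)$.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $D$ is smooth, with $K$ and $S$ arbitrary. Then $\U$ has the IHP if and only if $\U(\O_S)$ is Zariski dense.
\item Suppose that \eqref{star} holds, with $D$ arbitrary. Then $\U$ has the Weak IHP if and only if $\U(\O_S)$ is Zariski dense. When $Z=\emptyset$, this happens if and only if $\U(\O_S)\ne\emptyset$.
\end{enumerate}
\end{theorem}

Part (i) applies in particular over $\bZ$. The closest earlier result is due to Alessandr\`i and Loughran \cite{AL}, who take $D$ smooth and $Z=\emptyset$. They deduce the IHP from the existence of a suitable conic with infinitely many integral points. Their surfaces need not be split, but they must carry two conic bundles whose fibers meet at least twice, which rules out degrees $5$ and $6$.

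\begin{remark}
One would like Theorem \ref{exact}(i) for every del Pezzo surface with $X\setminus D$ simply connected. We do not prove this. In degrees $7$ and $8$ our argument passes through an auxiliary cubic surface and needs a field extension. It also says nothing over the ground field for surfaces with no conic fibration, such as $x^3+y^3+z^3=3$ over $\bQ$.
\end{remark}

\subsection{The multiple fibration method}
Both theorems come from one criterion.

\begin{definition}
A \emph{torus fibration} on a smooth variety $U$ is a morphism $f\colon U'\to B$, with $U'\subset U$ dense open, which is a torsor under a one-dimensional $B$-torus. A prime divisor $E\subset U$ is \emph{horizontal} for $f$ if $E\cap U'$ dominates $B$. We say that $U$ is \emph{well fibered} by the torus fibrations $f_1,\dots,f_r$ if every prime divisor of $U$ is horizontal for at least one of them.
\end{definition}

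\begin{theorem}\label{criterion}
Let $U$ be a smooth $K$-variety, well fibered by $f_1,\dots,f_r$. There is a dense open $U^\circ\subset U$ with the following properties, for every $S$ and every $\O_S$-model $\U$.
\begin{enumerate}[label=(\roman*)]
\item If $\U(\O_S)$ meets $U^\circ$ and \eqref{star} holds, then $\U$ has the Weak IHP.
\item If $\U(\O_S)$ meets $U^\circ$, then $\U$ has the Weak IHP after adding at most $r$ places to $S$, with no extension of $K$.
\item If $\U$ is faithfully flat, there is a finite extension $L/K$ such that $\U(\O_{L,S})\setminus A$ is dense in $U(\bC)$ for every strongly thin $A\subset U(L)$.
\end{enumerate}
\end{theorem}

This descends from the double fibration method of Corvaja and Zannier \cite{CZ}, which was extended to several fibrations by Demeio \cite{Dem} and to integral points by Coccia \cite{Coc19,Coc}. Those arguments first produce a non-thin set of fibers with infinitely many points. We replace that step by the choice of a point with the largest possible decomposition group. A single starting point is then enough, and the dimension is irrelevant.

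\subsection{Higher dimension}

\begin{theorem}\label{higher}
Let $X$ be a product of $K$-varieties, each of which is either the complete flag variety of a split semisimple group, or the blow-up of some $\bP^n$, $n\ge2$, at finitely many rational points spanning $\bP^n$. Let $D$ be any reduced effective anticanonical divisor and $Z$ any closed subset of codimension at least $2$. Then $X\setminus(D\cup Z)$ is well fibered, so Theorem \ref{criterion} applies to it.
\end{theorem}

Since Theorem \ref{exact} involves no enlargement, it can be applied to infinitely many members of a family at once. This gives the following.

\begin{theorem}\label{product}
Let $X_1$ be a del Pezzo surface of degree at most $6$. Let $B$ be a smooth Fano variety of dimension $m\ge2$ which, over $\overline K$, has an open subset isomorphic to $\bA^m$. Then the complement of any smooth anticanonical divisor in $X_1\times B$ has the IHP potentially.
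\end{theorem}

\begin{cor}\label{fano}
Let $X$ be a smooth Fano threefold of geometric Picard number at least $6$, or a smooth Fano fourfold of geometric Picard number at least $13$. Then the complement of any smooth anticanonical divisor in $X$ has the IHP potentially.
\end{cor}

\section{Preliminaries}

\subsection{Integral points}
We call a subset of $U(K)$ \emph{$S$-open} if it is open for the topology induced by the adelic points of $U$ away from $S$. Morphisms are continuous for this topology, and an $S$-open set is $S'$-open whenever $\infty\subset S'\subset S$. Zariski open sets are $S$-open. So is $\U(\O_S)$, for any model $\U$, because it is cut out by $\prod_{v\notin S}\U(\O_v)$.

\begin{theorem}[Rumely \cite{Rum}, Moret-Bailly \cite{MB}]\label{rumely}
Let $\U$ be a faithfully flat model of a smooth variety $U$. Then the union of the sets $\U(\O_{L,S})$, over all finite extensions $L/K$, is Zariski dense.
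\end{theorem}

This form follows from \cite[Th\'eor\`eme 1.3]{MB}: pass to a field with two complex places, and require the point to lie in a given Zariski open set at one of them.

We use Siegel's theorem in the same way as \cite[Lemma 5.3]{Coc}.

\begin{lemma}\label{siegel}
Let $T$ be a one-dimensional $K$-torus and $\Gamma\subset T(K)$ a finitely generated subgroup. Let $Q\to T$ be a finite morphism from a smooth curve, every geometric component of which is ramified over $T$. Then only finitely many elements of $\Gamma$ lift to $Q(K)$.
\end{lemma}

\begin{proof}
For $S$ large the elements of $\Gamma$ are $S$-integral, and so are their lifts, since the morphism is finite. By Riemann--Hurwitz, each geometric component of $Q$ is an affine curve of positive genus or with at least three points at infinity. Siegel's theorem applies to each of them.
\end{proof}

\subsection{Thin sets}\label{thin}
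Let $Y\to U$ be a cover with $K(Y)/K(U)$ Galois, with group $G$. The fiber over a point $x\in U(K)$ outside the branch locus is a $G$-torsor. It determines a homomorphism $\Gal(\overline K/K)\to G$, whose image is the \emph{decomposition group} $G_x$, defined up to conjugacy. For a subgroup $J\subset G$,
\begin{equation}\label{lift}
x \text{ lifts to } (Y/J)(K)\iff J \text{ contains a conjugate of } G_x .
\end{equation}
Hence the points with $G_x\ne G$ form a thin set. Any finite family of covers consists of quotients $Y/J$ of a single Galois cover. So for every thin set $A$ there are a Galois cover and a dense open $U'$ such that $A$ contains no $x\in U'(K)$ with $G_x=G$.

We will also need the following classification.

\begin{proposition}[{\cite[Propositions 4.1--4.3]{Coc}}]\label{classification}
Let $D$ be a reduced effective anticanonical divisor on a del Pezzo surface $X$ over $\overline K$. Then $X\setminus D$ is simply connected if and only if $X$ is a blow-up of $\bP^2$ and the plane cubic $D_0$ which is the image of $D$ satisfies one of the following:
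\begin{itemize}
\item $D_0$ is irreducible, and a smooth point of $D_0$ is blown up;
\item $D_0$ is a smooth conic plus a line, and a point of the conic off the line is blown up;
\item $D_0$ is a union of three lines, and two smooth points on different lines are blown up.
\end{itemize}
\end{proposition}

\subsection{Units of one-dimensional tori}\label{units}
A one-dimensional $K$-torus $T$ is either $\bG_m$ or the norm one torus of a quadratic extension $M/K$. Let $T(\O_S)$ be the group of elements of $T(K)$ that are units outside $S$. By Dirichlet's theorem it is finitely generated. Its rank is $\#S-1$ in the first case, and the number of places of $S$ that split in $M$ in the second. In particular it is infinite under \eqref{star}.

For $v\in S$, say that $T$ is \emph{$v$-hyperbolic} if it splits over $K_v$ and, in case $\#S=1$, does not split over $K$. Then some element of $T(\O_S)$ has absolute value $\ne1$ in $T(K_v)\cong K_v^*$. This is clear for $\bG_m$. Otherwise, take an $S$-unit of $M$ with different absolute values at the two places above $v$ and divide it by its conjugate.

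\begin{lemma}\label{congruence}
Let $\phi\colon T\to U$ be a morphism and $\Omega\subset U(K)$ an $S$-open set containing $\phi(1)$. Then $\phi$ maps a finite index subgroup of $T(\O_S)$ into $\Omega$.
\end{lemma}

\begin{proof}
The map $\phi$ is continuous, and $T(\O_S)$ lies in a profinite subgroup of the adelic points of $T$ away from $S$.
\end{proof}

Call a number field $L$ \emph{rich} if $T(\O_L)$ is dense in $T(\bC)\cong\bC^*$ for every one-dimensional $L$-torus $T$. As is usual for density questions of this kind (see \cite{Wal}), we obtain such fields from transcendence theory. The six exponentials theorem \cite[Chapter II]{Lang} states that if $a_1,a_2\in\bC$ are linearly independent over $\bQ$, and so are $b_1,b_2,b_3\in\bC$, then one of the numbers $e^{a_jb_k}$ is transcendental.

\begin{lemma}\label{rich}
Every number field $K$ is contained in a rich one.
\end{lemma}

\begin{proof}
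Write $c$ for complex conjugation. We may assume that $K$ is Galois over $\bQ$ and contains $\sqrt{-1}$. Take a prime $\mathfrak p$ above an odd, completely split rational prime. Take $\alpha\in K$ with valuation $1$ at $\mathfrak p$ and $0$ at $\mathfrak p^c$, and put $L=K(\alpha^{1/16})$. The prime $\mathfrak p^c$ is unramified in $L$ and totally ramified in $L^c$, so $[LL^c:L]=16$. Put $n=[L:\bQ]\ge16$.

Let $T$ be a one-dimensional $L$-torus with splitting field $M$, and view $\Gamma=T(\O_L)$ inside $\O_M^*\subset\bC^*$. Its rank is at least $n/2-1$. The field $M_0=M\cap M^c$ satisfies $[M^c:M_0]\ge[MM^c:M]\ge8$. Thus $[M_0:\bQ]\le n/4$, and $\Gamma\cap M_0$ has rank at most $n/4-1$. Every element of $M$ which is real or has modulus $1$ lies in $M_0$. Therefore no finite index subgroup of $\Gamma$ is real, and the group $\{|\gamma|:\gamma\in\Gamma\}$ has rank at least $n/4\ge3$.

If $\Gamma$ were not dense, it would be killed by a non-trivial character $z\mapsto(z/|z|)^k|z|^{i\tau}$, with $k\in\bZ$ and $\tau$ real. If $\tau=0$, then $\Gamma^k$ is real, which we have excluded. If $\tau\ne0$, then $|\gamma|$ and $|\gamma|^{i\tau}$ are algebraic for all $\gamma\in\Gamma$. This contradicts the six exponentials theorem with $(a_1,a_2)=(1,i\tau)$.
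\end{proof}

\section{Multiple fibration method}

\subsection{Strategy of the proof of Theorem \ref{criterion}}
Let $U$ be well fibered by $f_i\colon U_i\to B_i$, for $1\le i\le r$. For $x\in U_i(K)$, let $T_{i,x}$ be the $K$-torus acting on the fiber of $f_i$ through $x$.

Moving an integral point by a suitable unit of $T_{i,x}$ keeps it integral. We will see that it also cannot shrink its decomposition group in a given Galois cover $Y$. So if we start from a point whose decomposition group $H$ has maximal order, we obtain a Zariski dense set of points with that same group. All of them lift to $Y/H$, and Siegel's theorem then forces $Y/H$ to be unramified.

\subsection{Preliminaries}
The first lemma is a standard fact on chains of curves (compare \cite[IV.4]{Kol}). We include a proof.

\begin{lemma}\label{chains}
There is a dense open $U^\circ\subset\bigcap U_i$ with the following properties, where ``fiber'' means a fiber of one of the maps $f_i$ restricted to $U^\circ(\bC)$.
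\begin{enumerate}[label=(\alph*)]
\item Let $W\subset U^\circ_\bC$ be non-empty and Zariski closed. If $W$ contains all the fibers through a Zariski dense set of its points, then $W=U^\circ_\bC$.
\item A non-empty subset of $U^\circ(\bC)$ containing all the fibers through each of its points is dense for the complex topology.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $U^\circ$ affine, such that the relative tangent bundle of each $f_i$ is generated by a vector field $\xi_i$. Shrink it so that the $\xi_i$ and their iterated brackets generate a subbundle $\mathcal F$ of the tangent bundle, of rank $d$. By Frobenius' theorem, $\mathcal F$ defines a holomorphic foliation. Fibers are connected, so each lies in a leaf. If $W$ is as in (a), its ideal is preserved by the $\xi_i$, hence by $\mathcal F$, so $W$ is a union of leaves. Thus (a) follows once we show that $d$ equals $n=\dim U$.

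For an irreducible subvariety $N$, put $N_0=N$. Let $N_k$ be the union of the fibers of $f_i$ meeting $N_{k-1}$, where $i\equiv k \bmod r$. The $f_i$ are smooth with irreducible fibers, so the $N_k$ form an increasing sequence of irreducible constructible sets. Their closures stabilize to a subvariety $s(N)$, which satisfies the hypothesis of (a). When $N$ is a point, $N_k$ lies in a leaf and so has dimension at most $d$. It follows that $\dim s(N)\le\dim N+d$ for every $N$.

Suppose $d<n$. Choose $N$ over $\overline K$, of dimension $n-d-1$, with a smooth point where its tangent space meets $\mathcal F$ trivially. Being a union of leaves, $s(N)$ has dimension at least $n-1$, so it is a divisor. It is a union of fibers of each $f_i$, so it is horizontal for none. This contradiction proves (a). Finally, a set as in (b) contains $\{x\}_k$ for some $x$ and all $k$. By (a), it contains a dense Zariski open set.
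\end{proof}

Fix such a $U^\circ$. Suppose we are given a set $\Omega\subset U^\circ(K)$ and, for all $x\in\Omega$ and all $i$, an infinite finitely generated subgroup $\Gamma_{i,x}\subset T_{i,x}(K)$.

\begin{definition}
A subset $\Omega'\subset\Omega$ is \emph{stable} if, for all $x\in\Omega'$ and all $i$, we have $\Gamma'x\subset\Omega'$ for some finite index subgroup $\Gamma'\subset\Gamma_{i,x}$.
\end{definition}

In a finitely generated abelian group, any finite set of non-trivial elements is avoided by a finite index subgroup. We use this without further comment. It shows, for instance, that the intersection of a stable set with a Zariski open set is stable.

\begin{lemma}\label{dense}
A non-empty stable set $\Omega'$ is Zariski dense. If every $\Gamma_{i,x}$ is dense in $T_{i,x}(\bC)$, then $\Omega'$ is dense in $U(\bC)$.
\end{lemma}

\begin{proof}
The Zariski closure of $\Omega'$ contains the fibers through the points of $\Omega'$, so Lemma \ref{chains}(a) applies. For the second claim, let $W$ be the closure of $\Omega'$ in $U^\circ(\bC)$. Since $\bC^*$ is connected, finite index subgroups of $\Gamma_{i,x}$ are still dense. Hence $W$ contains the fibers through the points of $\Omega'$. The maps $f_i$ are open, so $W$ contains the fibers through all of its points. Now apply Lemma \ref{chains}(b).
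\end{proof}

The next lemma is a Galois-theoretic form of \cite[Proposition 5.5]{Coc}, which in turn rests on \cite[Lemma 3.2]{CZ}.

\begin{lemma}\label{monotone}
Let $T$ be a one-dimensional $K$-torus and $\Gamma\subset T(K)$ a finitely generated subgroup. Let $P$ be a torsor under a finite group $G$ over a Zariski neighborhood $T'$ of $1$. Then there is a finite index subgroup $\Gamma'\subset\Gamma$, contained in $T'$, such that $G_\gamma$ contains a conjugate of $G_1$ for all $\gamma\in\Gamma'$.
\end{lemma}

\begin{proof}
We may assume $\Gamma\subset T'$. Let $J\subset G$ be a subgroup such that $1$ does not lift to $P/J$. Let $Q$ be a connected component of the normalization of $T$ in $P/J$. There are finitely many such pairs $(J,Q)$. By \eqref{lift}, it suffices to find, for each pair, a finite index subgroup of $\Gamma$ none of whose elements lifts to $Q(K)$.

If $Q$ is not geometrically connected, then $Q(K)=\emptyset$. If it is geometrically connected and ramified over $T$, apply Lemma \ref{siegel}. In the remaining case $Q\to T$ is \'etale, of degree $e$ say. Suppose that $q\in Q(K)$ lies over $\gamma$. Over $\overline K$, the pointed cover $(Q,q)$ is uniquely isomorphic to the pointed cover $(T,1)$ given by $t\mapsto\gamma t^e$. By uniqueness, the isomorphism is defined over $K$. So the image of $Q(K)$ is $\gamma T(K)^e$. This coset does not contain $1$, hence it is disjoint from $\Gamma^e$.
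\end{proof}

\begin{proposition}\label{key}
Let $\Omega$ be a non-empty stable set and $A\subset U(K)$ a strongly thin set. Then $\Omega\setminus A$ contains a non-empty stable set.
\end{proposition}

\begin{proof}
Choose a Galois cover $Y\to U$, with group $G$, such that the ramified covers defining $A$ are quotients $Y/J_1,\dots,Y/J_s$. We intersect $\Omega$ with a dense Zariski open set, which keeps it non-empty by Lemma \ref{dense}. In this way we may assume that $\Omega$ avoids the branch locus, and that each point of $\Omega\cap A$ lifts to some $Y/J_j$.

Among the groups $G_x$ with $x\in\Omega$, let $H$ be one of maximal order. Put
\[
\Omega_H=\{x\in\Omega : G_x\text{ is conjugate to }H\}.
\]
For $x\in\Omega_H$, apply Lemma \ref{monotone} to the pullback of $Y$ under the orbit map $T_{i,x}\to U$. By the maximality of $H$, this shows that $\Omega_H$ is stable. In particular it is Zariski dense. All of its points lift to $Y'=Y/H$.

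We claim that $Y'\to U$ is \'etale. If not, by purity of the branch locus it is ramified over a prime divisor, and this divisor is horizontal for some $f_i$. The fiber of $Y'\times_UU_i$ over the generic point of $B_i$ is then a smooth integral curve, ramified over the generic fiber of $f_i$. Its geometric components are Galois conjugate, so all of them are ramified. By spreading out, there is a dense open $B'\subset B_i$ such that, for $b\in B'$, the curve $Y'_b$ is smooth and each of its geometric components is ramified over $f_i^{-1}(b)$. Pick $x\in\Omega_H$ with $b=f_i(x)\in B'$. By stability, infinitely many points of $\Gamma_{i,x}x$ lift to $Y'_b(K)$. This contradicts Lemma \ref{siegel} and proves the claim.

Suppose that some point of $\Omega_H$ lies in $A$. By \eqref{lift}, a conjugate of $H$ is contained in some $J_j$. Then $Y/J_j$ is a subcover of the \'etale cover $Y'$, so it is \'etale, a contradiction. Hence $\Omega_H\subset\Omega\setminus A$.
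\end{proof}

\subsection{Proof of Theorem \ref{criterion}}
For part (iii) we isolate a property that will be needed again in Section \ref{potential}.

\begin{definition}\label{good}
A smooth $K$-variety $U$ is \emph{good} if, for every $\overline K$-point $x$ of some dense open subset, there is a finite extension $K_x$ of $K(x)$ with the following property. For every rich field $L\supset K_x$, every $\infty$-open set $\Omega\subset U(L)$ containing $x$, and every strongly thin set $A\subset U(L)$, the set $\Omega\setminus A$ is dense in $U(\bC)$.
\end{definition}

This property is insensitive to finite extensions of $K$.

\begin{lemma}\label{goodlemma}
A well fibered variety is good. A good variety satisfies the conclusion of Theorem \ref{criterion}(iii).
\end{lemma}

\begin{proof}
Let $U$ be well fibered and $x\in U^\circ(\overline K)$. Take $K_x=K(x)$, and let $L,\Omega,A$ be as in the definition. By Lemma \ref{congruence}, the set $\Omega\cap U^\circ$ is stable for the groups $\Gamma_{i,y}=T_{i,y}(\O_L)$. Proposition \ref{key} and Lemma \ref{dense} give the required density.

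Now let $U$ be good and $\U$ faithfully flat. Theorem \ref{rumely} gives an integral point $x$, over some finite extension, in the open set of Definition \ref{good}. By Lemma \ref{rich} there is a rich field $L$ containing this extension and $K_x$. Take $\Omega=\U(\O_{L,S})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Part (iii) is Lemma \ref{goodlemma}. For (i), the groups $\Gamma_{i,x}=T_{i,x}(\O_S)$ are infinite by \eqref{star}. By Lemma \ref{congruence} the set $\U(\O_S)\cap U^\circ$ is stable, and Proposition \ref{key} applies.

For (ii), take $x\in\U(\O_S)\cap U^\circ$, and choose distinct finite places $v_1,\dots,v_r$ such that $T_{i,x}$ splits at $v_i$. Put $S'=S\cup\{v_1,\dots,v_r\}$, $S_i=\infty\cup\{v_i\}$, and
\[
\Omega=\{y\in\U(\O_{S'})\cap U^\circ : T_{j,y}\text{ splits at }v_j\text{ for all }j\}.
\]
This set contains $x$. For $y\in\Omega$, the group $\Gamma_{i,y}=T_{i,y}(\O_{S_i})$ is infinite. The splitting condition with $j=i$ is constant along the fibers of $f_i$, and all the other conditions defining $\Omega$ are $S_i$-open. So $\Omega$ is stable by Lemma \ref{congruence}, and Proposition \ref{key} applies again.
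\end{proof}

\subsection{Applications: conic fibrations}\label{examples}
We record three elementary facts.
\begin{itemize}
\item If $U$ is well fibered and $Z$ is closed of codimension at least $2$, then $U\setminus Z$ is well fibered. Indeed, $Z$ does not dominate $B_i$, so it suffices to shrink $B_i$.
\item A smooth variety is well fibered if it is covered, outside codimension $2$, by finitely many well fibered open sets.
\item The torus $\bG_m^n$ is well fibered by its $n$ projections to $\bG_m^{n-1}$. Using translates of $\bG_m^n$, we see that $\bA^n$ is well fibered too.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{higher}]
It suffices to find morphisms $g_i$ from $X$, whose general fibers $F_i$ are smooth rational curves, such that every non-zero effective divisor on $X_{\overline K}$ has positive intersection with some $F_i$. Indeed, $D\cdot F_i=2$ by adjunction. As $D$ is reduced, the generic fiber of $g_i$ on $X\setminus D$ is a conic minus two distinct geometric points. This is a torsor under a one-dimensional torus, and spreading out gives a torus fibration. The horizontal divisors are exactly those meeting $F_i$.

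On a flag variety, take the $\bP^1$-bundles attached to the simple roots. Their fibers span $H_2$, so they have the required property.

On a blow-up of $\bP^n$, take the projections from the blown-up points. Each exceptional divisor meets the fibers of the corresponding projection. Any other prime divisor missing all the $F_i$ would come from a cone having each blown-up point as a vertex. The vertices of a cone form a linear subspace contained in the cone, so this is impossible.

On a product, take the fibrations induced from the factors. An effective divisor missing all their general fibers restricts to zero on a general copy of each factor, so it is zero.
\end{proof}

\section{Potential results for surfaces}\label{potential}

In this section we prove Theorem \ref{main}. By Lemma \ref{goodlemma} it is enough to show that $U$ is good, and for this we may extend $K$ freely. Removing finitely many points does not change the fundamental group of a smooth surface, so the set $Z$ can be carried along in the following reductions.

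\subsection{Reductions}

\begin{lemma}\label{transfer}
A smooth variety $U$ is good in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item it has a dense open subset $U'$ which is good and simply connected;
\item there is a finite \'etale morphism $\phi\colon U'\to U$ with $U'$ good.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $U'\to U$ is continuous for the adelic and complex topologies, and it has dense image on complex points. So it suffices to check that the preimage of a strongly thin set is strongly thin.

In (a) the preimage is thin, which is enough. In (b), let $Y\to U$ be a ramified cover. Every component of $Y\times_UU'$ is \'etale and surjective over $Y$. If one of them were \'etale over $U'$, then $Y$ would be \'etale over $U$. So all of them are ramified over $U'$.
\end{proof}

We will also use the following observation. Let $X\to X_0$ be a birational morphism of smooth projective surfaces and let $D_0$ be the pushforward of $D$. Then $D_0$ is anticanonical, and its pullback is $D+K_{X/X_0}$. Hence $X_0\setminus D_0$ is an open subset of $X\setminus D$.

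\subsection{Singular divisor at infinity}

\begin{proposition}\label{singular}
In the setting of Theorem \ref{main}, if $D$ is singular then $U$ is good.
\end{proposition}

\begin{proof}
Suppose first that $D$ has only nodes. It is connected, because $H^1(X,\O(-D))=H^1(X,K_X)=0$. We apply \cite[Proposition 1.3]{GHK}: after blowing up nodes and adding the exceptional curves to $D$, which does not change $X\setminus D$, the pair has a toric model. This means that $X$ is obtained from a smooth toric surface by successively blowing up smooth points of the strict transform of the toric boundary, and that $D$ is the final strict transform.

Thus $X\setminus D$ is the union of $\bG_m^2$ and of open parts of exceptional curves. We cover these curves by the usual mutated tori. Let $P$ be a blown-up point of the toric boundary. Choose torus coordinates $(s,t)$ in which the boundary component through $P$ is $s=0$ and $P=(0,1)$. The $j$-th blow-up above $P$ has a chart $(s_j,t)$ with $s=s_j(t-1)^j$. In this chart the boundary is $s_j=0$ and the $j$-th exceptional curve is $t=1$. So $\{s_jt\ne0\}$ is a copy of $\bG_m^2$ in $X\setminus D$ which meets that curve. Hence finitely many tori cover $X\setminus D$ outside a finite set, and $U$ is well fibered.

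Now suppose that $D$ has a worse singularity, so that we are in case (a). By Lemma \ref{transfer}(a), it suffices to find an open subset of $X\setminus D$ isomorphic to $\bA^2$. The cubic $D_0$ of Proposition \ref{classification} is a cuspidal cubic, a conic plus a tangent line, or three concurrent lines.

In the first two cases, remove from $\bP^2$ the cuspidal tangent or the line component. What remains of $D_0$ is the graph of a polynomial in $\bA^2$, and it contains a blown-up point. After an automorphism of $\bA^2$, the graph is $t=0$ and the point is $(0,0)$. The required open set is the chart $(s,t)\mapsto(st,t)$ of the blow-up.

In the last case, two of the lines carry blown-up smooth points, and we send the third to infinity. We may assume that the two lines are $t=0$ and $t=1$, and that the points are $(0,0)$ and $(0,1)$. The required chart is $(s,t)\mapsto(st(t-1),t)$.
\end{proof}

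\subsection{Smooth divisor at infinity}
The essential case is $\bF_1$, which has only one conic fibration. Following Coccia's reinterpretation \cite[Section 6]{Coc} of a construction of Beukers \cite{Beu}, we use the cyclic cubic surface attached to $D$.

\begin{proposition}\label{F1}
If $X=\bF_1$ and $D$ is smooth, then $U=X\setminus(D\cup Z)$ is good.
\end{proposition}

\begin{proof}
Here $X$ is the blow-up of $\bP^2$ at a point $P$ of a smooth cubic $F=0$. Let $E$ be the exceptional curve. The affine surface $F(x_0,x_1,x_2)=1$ is an \'etale triple cover of $X\setminus(D\cup E)$. Let $V$ be the complement in it of the preimage of $Z$, and let $\rho\colon V\to U$ be the resulting map.

The surface $V$ is a smooth cubic surface minus a smooth plane section and a finite set. It is simply connected by Proposition \ref{classification}. After extending $K$, it is well fibered by Theorem \ref{higher}, and $K(V)/K(U)$ is Galois.

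Let $x=\rho(y)$, where $y$ lies in the open subset of $V$ given by Definition \ref{good}, and put $K_x=K_y$. Let $L,\Omega,A$ be as in that definition. By \S\ref{thin}, there are a Galois cover $Y\to U_L$ with group $G$ and a dense open $U'$, over which $Y$ is \'etale, such that $A$ contains no $z\in U'(L)$ with $G_z=G$. We may assume $L(Y)\supset L(V)$, so that $G'=\Gal(L(Y)/L(V))$ is normal of index $3$. We may also assume that $U'$ avoids $E$, and that for $z\in U'$ the strict transform of the line $Pz$ is transversal to $D$ and misses $Z$.

The points of $V(L)$ whose decomposition group is smaller than $G'$ form a thin set, which is strongly thin because $V$ is simply connected. Since $V$ is good, the set
\[
\Omega'=\{z\in\Omega\cap U' : G_z=G'\}
\]
is dense in $U(\bC)$.

Fix $z\in\Omega'$. The strict transform of $Pz$ meets $U$ in a torus $T$ with identity $z$. By Lemmas \ref{congruence} and \ref{monotone}, there is a finite index subgroup $\Gamma'\subset T(\O_L)$, contained in $\Omega\cap U'$, such that $G_\gamma\supset G'$ for all $\gamma\in\Gamma'$.

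The form $F$ has a simple zero at $P$ along the line $Pz$. Hence the triple cover of $T$ induced by $V$ is totally ramified at the point $T\cap E$. By Lemma \ref{siegel}, only finitely many $\gamma\in\Gamma'$ lift to it. For all the other $\gamma$ we have $G_\gamma\ne G'$, so $G_\gamma=G$ and $\gamma\notin A$. As $L$ is rich, these points are dense in $T(\bC)$. Thus the closure of $\Omega\setminus A$ contains $\Omega'$, and so it is all of $U(\bC)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{singular} we may assume that $D$ is smooth, so it is a connected curve of genus one. Its image under any contraction to a smooth surface is again a smooth anticanonical curve. If $X$ has a birational morphism to $\bF_1$, then $U$ is good by Propositions \ref{F1} and \ref{classification} and Lemma \ref{transfer}(a).

The minimal rational surfaces with a smooth anticanonical curve are $\bP^2$, $\bF_0$ and $\bF_2$. The blow-up of any of them at a point of that curve has a birational morphism to $\bF_1$. So only these three surfaces remain. For them, take the cyclic cover $X'\to X$ branched along $D$, of degree $3$, $2$, $2$ respectively. The reduced preimage of $D$ is smooth and anticanonical, with self-intersection $3$, $4$, $4$. So $-K_{X'}$ is nef and big, and $X'$ is a non-minimal rational surface. We conclude by the previous case and Lemma \ref{transfer}(b).
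\end{proof}

\section{Non-potential results}

\subsection{Proof of Theorem \ref{exact}}
Let $P_1,\dots,P_k$ be the blown-up points and let $g_i\colon X\to\bP^1$ be the projection from $P_i$. By the proof of Theorem \ref{higher}, no curve is contracted by all the $g_i$, and $U=X\setminus(D\cup Z)$ is well fibered by suitable restrictions $f_i$ of the $g_i$.

\begin{proof}[Proof of part (ii)]
The first assertion follows from Theorem \ref{criterion}(i). Suppose that $Z=\emptyset$ and $\U(\O_S)\ne\emptyset$. Let $W$ be an irreducible component of the Zariski closure of $\U(\O_S)$ in $X$. Choose an integral point $x\in W$ lying on no other component.

Let $C$ be a component through $x$ of a fiber of $g_i$. It is a smooth rational curve defined over $K$, and it meets $D$ in at most two geometric points. So $C\setminus D$ contains a torus with identity $x$. By \eqref{star} and Lemma \ref{congruence}, $C$ has infinitely many integral points, whence $C\subset W$. Thus, for every $i$, $W$ contains a curve contracted by $g_i$. It follows that $W=X$.
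\end{proof}

\begin{proof}[Proof of part (i)]
The IHP implies Zariski density, so assume that $\U(\O_S)$ is Zariski dense. The surface $U$ is simply connected by Proposition \ref{classification}. By Proposition \ref{key}, it is therefore enough to find a non-empty stable set of integral points.

Identify $D$ with its image in $\bP^2$. The double cover $g_i|_D$ is ramified at $Q$ exactly when $2Q+P_i$ is cut out by a line. For a given $Q$, this happens for at most one $i$. We shrink the bases of the $f_i$ so that the closures of their fibers contain no ramification point of any $g_j|_D$. We call the two points where such a closure meets $D$ the \emph{ends} of the fiber. The torus $T_{i,x}$ splits over a field exactly when the ends are rational over it. Put $\Sigma=\U(\O_S)\cap U^\circ$, which is an infinite set.

\begin{claim}\label{c1}
There are $v\in S$, $x\in\Sigma$ and $i$ such that $T_{i,x}$ is $v$-hyperbolic.
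\end{claim}

Since $X\setminus D$ is affine, only finitely many integral points lie in a compact subset of $\prod_{v\in S}(X\setminus D)(K_v)$. So there are $v\in S$ and distinct points $x_n\in\Sigma$ converging in $X(K_v)$ to some $Q\in D(K_v)$. As $k\ge3$, we may assume that $g_1|_D$ and $g_2|_D$ are \'etale at $Q$.

Let $\delta$ be a local equation of $D$ at $Q$. For $i=1,2$, the pair $(g_i,\delta)$ gives $v$-adic analytic coordinates near $Q$. For large $n$, let $Q_{i,n}\in D(K_v)$ be the point with coordinates $(g_i(x_n),0)$. It is an end of the fiber of $f_i$ through $x_n$, so $T_{i,x_n}$ splits over $K_v$. The claim follows, unless $S=\{v\}$ and both $Q_{1,n}$ and $Q_{2,n}$ are $K$-rational for all large $n$.

Suppose we are in that case. Consider the $K$-point $R_n=Q_{1,n}-Q_{2,n}$ of the Jacobian of $D$. It is non-zero, because the two fibers meet only at $x_n$. Both $Q_{i,n}$ are at distance $O(|\delta(x_n)|_v)$ from $x_n$, so
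\[
\dist_v(R_n,0)\ll|\delta(x_n)|_v .
\]
In particular $R_n\to0$, and therefore the height $h(R_n)$ tends to infinity.

Let $h_D$ be a suitably normalized height attached to the ample divisor $D$. Since $x_n$ is integral and $S=\{v\}$, we have $h_D(x_n)=-\log|\delta(x_n)|_v+O(1)$. Moreover $g_i(Q_{i,n})=g_i(x_n)$, so for large $n$
\[
h(R_n)\ll h(g_1(x_n))+h(g_2(x_n))+1\ll h_D(x_n)\ll-\log\dist_v(R_n,0).
\]
Siegel's approximation theorem \cite[Theorem IX.3.1]{Sil} states that $\log\dist_v(R,0)/h(R)\to0$ as $h(R)\to\infty$ among the $K$-points of an elliptic curve. This is a contradiction, and Claim \ref{c1} is proved.

Fix this place $v$. The next step moves points towards infinity to split the other fibers at $v$, an idea used in \cite[Section 6.4]{Coc} and \cite{AL}.

\begin{claim}\label{c2}
Let $x\in\Sigma$ with $T_{i,x}$ $v$-hyperbolic. Then there is $\gamma\in T_{i,x}(K)$ of infinite order such that, for every $n\ne0$, the point $\gamma^nx$ lies in $\Sigma$ and all the tori $T_{j,\gamma^nx}$ are $v$-hyperbolic.
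\end{claim}

Take $\gamma\in T_{i,x}(\O_S)$ of absolute value $\ne1$ at $v$, as in \S\ref{units}. We may replace $\gamma$ by a power. By Lemma \ref{congruence} we may thus assume that all $\gamma^nx$ lie in $\Sigma$, and it suffices to treat large $|n|$. For $j=i$ the torus does not change, so let $j\ne i$.

As $n\to\pm\infty$, the point $\gamma^nx$ tends to an end of the fiber. The ends are $K_v$-rational, and $g_j|_D$ is \'etale at them. Hence $g_j(\gamma^nx)\in g_j(D(K_v))$ for large $|n|$, which means that $T_{j,\gamma^nx}$ splits over $K_v$.

Next, $g_j$ maps the complete fiber $C$ of $g_i$ through $x$ isomorphically onto $\bP^1$. The torus $T_{j,\gamma^nx}$ splits over $K$ only if $\gamma^nx$ lifts to a $K$-point of the double cover $g_j|_D\colon D\to\bP^1\cong C$. This cover has four branch points, so it is ramified over $C\setminus D$. By Lemma \ref{siegel}, only finitely many $\gamma^nx$ lift. This proves Claim \ref{c2}.

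Let $\Omega$ be the set of $x\in\Sigma$ for which all the $T_{j,x}$ are $v$-hyperbolic. By the two claims it is non-empty, and it is stable for the cyclic groups given by Claim \ref{c2}.
\end{proof}

\subsection{Applications: Fano varieties of large Picard number}
We use the fibration theorem of Bary-Soroker, Fehm and Petersen \cite{BFP}, in the form given in \cite[Theorem 1.7]{Lug1}. Let $W\to B$ be a dominant morphism of $K$-varieties and let $\Sigma\subset W(K)$. Suppose that, for a non-thin set of points $y\in B(K)$, the fiber $W_y$ is integral and $\Sigma\cap W_y$ is not thin in $W_y$. Then $\Sigma$ is not thin.

\begin{proof}[Proof of Theorem \ref{product}]
Let $D\subset X=X_1\times B$ be the given divisor. Extend $K$ so that \eqref{star} holds, $\bA^m\subset B$ is defined over $K$, and $X_1$ is as in Theorem \ref{exact}. Fix an exceptional curve $E\subset X_1$.

We first show that $D$ contains no subvariety $E\times C$, with $C$ a prime divisor of $B_{\overline K}$. As $\dim X\ge4$, the Lefschetz theorem gives $\Pic X_{\bC}\cong\Pic D_{\bC}$. Put $a=-K_{X_1}$ and $b=-K_B$. If $E\times C$ were a divisor of $D$, we would have
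\[
E\cdot C=(a+b)(\alpha+\beta)\quad\text{in }H^4(X(\bC),\bQ),
\]
for some divisor classes $\alpha$ on $X_1$ and $\beta$ on $B$. Comparing K\"unneth components gives $a\alpha=0$, $b\beta=0$ and $E\cdot C=a\beta+\alpha b$. Multiply the last equation by $ab^{m-1}$. The left side becomes positive, and the right side becomes zero because $m\ge2$. This is a contradiction.

Since $a\cdot E=1$, the divisor $D$ therefore meets $E\times\bA^m=\bP^1\times\bA^m$ in a hypersurface
\[
s\,p(y)+t\,q(y)=0,
\]
where $p$ and $q$ are coprime polynomials. Choose $S$ and a model $\U\to\bA^m_{\O_S}$ of $(X_1\times\bA^m)\setminus D$. Enlarging $S$, we may assume that $p$ and $q$ have coefficients in $\O_S$, and that the open subscheme $sp+tq\ne0$ of $(\bP^1\times\bA^m)_{\O_S}$ maps into $\U$.

The variety $\bA^m\setminus\{p=q=0\}$ is simply connected, and it is well fibered by \S\ref{examples}. After one more enlargement of $S$, Theorem \ref{criterion}(i) shows that the points $y\in\O_S^m$ with $(p(y),q(y))=\O_S$ form a non-thin set. For each such $y$ we can solve $sp(y)+tq(y)=1$, so $\U_y(\O_S)\ne\emptyset$. Outside a proper closed set of $y$, the curve $D_y\subset X_1$ is smooth and anticanonical. Then $\U_y$ has the IHP by Theorem \ref{exact}, and the fibration theorem completes the proof.
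\end{proof}

\begin{proof}[Proof of Corollary \ref{fano}]
A Fano fourfold of Picard number at least $13$ is a product of two del Pezzo surfaces \cite{Cas}, and one of them has degree at most $3$. The other contains $\bA^2$. Indeed, $\bP^2$ and $\bP^1\times\bP^1$ are covered by affine planes, and this property is preserved by blowing up a point. So Theorem \ref{product} applies.

A Fano threefold of Picard number at least $6$ is $\bP^1\times X_1$, with $X_1$ a del Pezzo surface of degree at most $5$ \cite{MM}. Theorem \ref{higher} gives the Weak IHP potentially, so it remains to see that $X\setminus D$ is simply connected. Its fundamental group is normally generated by a small loop around the irreducible divisor $D$. This loop can be taken in a general fiber $X_1\setminus D_y$, which is simply connected by Proposition \ref{classification}.
\end{proof}

\begin{thebibliography}{Coc19}

\bibitem[AL25]{AL} J. Alessandr\`i and D. Loughran, \emph{Fermat near misses and the integral Hilbert property}, arXiv:2511.17456.

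\bibitem[BFP14]{BFP} L. Bary-Soroker, A. Fehm and S. Petersen, \emph{On varieties of Hilbert type}, Ann. Inst. Fourier 64 (2014), 1893--1901.

\bibitem[Beu95]{Beu} F. Beukers, \emph{Ternary form equations}, J. Number Theory 54 (1995), 113--133.

\bibitem[Cas24]{Cas} C. Casagrande, \emph{Fano 4-folds with $b_2>12$ are products of surfaces}, Invent. Math. 236 (2024), 1--16.

\bibitem[Coc19]{Coc19} S. Coccia, \emph{The Hilbert property for integral points of affine smooth cubic surfaces}, J. Number Theory 200 (2019), 353--379.

\bibitem[Coc23]{Coc} S. Coccia, \emph{An Hilbert Irreducibility Theorem for integral points of del Pezzo surfaces}, arXiv:2303.00099.

\bibitem[CZ17]{CZ} P. Corvaja and U. Zannier, \emph{On the Hilbert property and the fundamental group of algebraic varieties}, Math. Z. 286 (2017), 579--602.

\bibitem[CZ26]{CZ26} P. Corvaja and U. Zannier, \emph{Rational and integral values of rational functions at rational points}, with an appendix by D. Masser, arXiv:2608.28255.

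\bibitem[Dem18]{Dem} J. L. Demeio, \emph{Elliptic fibrations and Hilbert property}, arXiv:1808.09808.

\bibitem[GHK15]{GHK} M. Gross, P. Hacking and S. Keel, \emph{Mirror symmetry for log Calabi--Yau surfaces I}, Publ. Math. IH\'ES 122 (2015), 65--168.

\bibitem[HT01]{HT} B. Hassett and Yu. Tschinkel, \emph{Density of integral points on algebraic varieties}, in Rational points on algebraic varieties, Progr. Math. 199, Birkh\"auser, 2001, 169--197.

\bibitem[Kol96]{Kol} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Lan66]{Lang} S. Lang, \emph{Introduction to transcendental numbers}, Addison-Wesley, 1966.

\bibitem[Lug22]{Lug1} C. Luger, \emph{The Hilbert property for arithmetic schemes}, arXiv:2212.01138.

\bibitem[Lug24]{Lug2} C. Luger, \emph{Hilbert irreducibility for integral points on punctured linear algebraic groups}, preprint, 2024.

\bibitem[MB89]{MB} L. Moret-Bailly, \emph{Groupes de Picard et probl\`emes de Skolem II}, Ann. Sci. \'Ecole Norm. Sup. 22 (1989), 181--194.

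\bibitem[MM81]{MM} S. Mori and S. Mukai, \emph{Classification of Fano 3-folds with $B_2\ge2$}, Manuscripta Math. 36 (1981), 147--162.

\bibitem[MZ18]{MZ} D. McKinnon and Y. Zhu, \emph{The arithmetic puncturing problem and integral points}, arXiv:1806.03180.

\bibitem[Rum86]{Rum} R. Rumely, \emph{Arithmetic over the ring of all algebraic integers}, J. reine angew. Math. 368 (1986), 127--133.

\bibitem[Sil09]{Sil} J. H. Silverman, \emph{The arithmetic of elliptic curves}, second edition, Springer, 2009.

\bibitem[Wal94]{Wal} M. Waldschmidt, \emph{Densit\'e des points rationnels sur un groupe alg\'ebrique}, Experiment. Math. 3 (1994), 329--352.

\end{thebibliography}

\end{document}
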